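\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}

\title{The number of cycle sets of Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Faudree asked how many different sets can occur as the set of cycle lengths of an $n$-vertex graph. Faudree found about $2^{n/2}$ such sets, using only Hamiltonian graphs. The best upper bound so far, even for Hamiltonian graphs, was $2^{n-n^{1/2-o(1)}}$, due to Nenadov. We determine the correct power of $n$ in the Hamiltonian case, by showing that Hamiltonian graphs have at most $2^{n-n^{1-o(1)}}$ different sets of cycle lengths.
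\end{abstract}

\section{Introduction}

The lengths of the cycles in a graph form one of the oldest topics of extremal graph theory. The set of these lengths is called the \emph{cycle set} of the graph $G$, and we denote it by $\cC(G)$. Hamiltonian graphs have a central place in the subject, going back to the theorem of Bondy \cite{Bondy} that an $n$-vertex Hamiltonian graph with more than $n^2/4$ edges has $\cC(G)=\{3,\dots,n\}$. For sparser graphs, Milans, Pfender, Rautenbach, Regen and West \cite{MPRRW} showed that a cycle with $p$ chords has $\Omega(\sqrt p)$ cycle lengths. Buci\'c, Gishboliner and Sudakov \cite{BGS} found $n^{1-o(1)}$ cycle lengths in every Hamiltonian graph of minimum degree at least $3$. Their bound was recently improved to $\Omega(n)$ by Chen, Hao and Shan \cite{CHS} and by Li, Yu and Zhou \cite{LYZ}.

These results concern the size of a cycle set. Erd\H{o}s and Faudree (see \cite{Erdos}) asked instead how arbitrary such a set can be: how many subsets of $\{3,\dots,n\}$ are cycle sets of $n$-vertex graphs? Faudree noticed that there are exponentially many. Take the cycle $1,2,\dots,n$ and join the vertex $1$ to any set $A$ of vertices $a$ with $n/2+1<a<n$. The cycle lengths in this range are then exactly the elements of $A$, so Hamiltonian graphs alone have $2^{n/2-O(1)}$ different cycle sets.

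Erd\H{o}s conjectured that the number of cycle sets is $o(2^n)$. Verstra\"ete \cite{Verstraete} confirmed this with the bound $2^{n-n^{1/10}}$, and two decades later Nenadov \cite{Nenadov} obtained $2^{n-n^{1/2-o(1)}}$. This leaves open the order of magnitude of the saving in the exponent.

\begin{prob}\label{prob}
What is the largest $\alpha$ for which the number of cycle sets is at most $2^{n-n^{\alpha-o(1)}}$?
\end{prob}

The bounds above give $1/2\le\alpha\le 1$. Both upper bounds are proved by passing to a Hamiltonian subgraph, and the obstacle at $1/2$ is already present for Hamiltonian graphs. Those with at most $n/(4\log n)$ chords are few enough to be counted one by one. For the others, Nenadov finds $n^{1/2-o(1)}$ cycle lengths which have a short description. As he points out, one cannot find many more, since a cycle with a clique on $\sqrt n$ consecutive vertices has $\Omega(n)$ chords and only $O(\sqrt n)$ cycle lengths.

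We overcome this obstacle and settle Problem \ref{prob} for Hamiltonian graphs.

\begin{thm}\label{thm:main}
The $n$-vertex Hamiltonian graphs have at most $2^{n-n^{1-o(1)}}$ different cycle sets.
\end{thm}

By Faudree's example this is best possible up to the $o(1)$ term. Our proof needs the cycle to be spanning, and it does not settle Problem \ref{prob} for arbitrary graphs. We return to this in Section \ref{sec:remarks}.

\section{An outline and the main ideas}

Few subsets of $\{3,\dots,n\}$ contain many arithmetic progressions with $\log^2 n$ terms, or a large sumset of two small sets. We show that if $\cC(G)$ contains neither, then almost all of it is already the cycle set of a subgraph with very few chords. Such subgraphs can be counted directly.

If many vertices are incident with chords, the sumset is easy to find. So the main case is that almost $n$ chords are packed onto far fewer vertices. They then contain a graph $F$ with polynomially large minimum degree $d$ and about $n/d$ vertices. We prove that $F$ has a vertex $x$ such that the length of \emph{every} cycle through $x$ is surrounded by many progressions. Only few lengths can be surrounded in this way, so the chords at $x$ are not needed for describing the other lengths.

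To find $x$ we choose a set $A$ with far fewer than $d$ neighbours. It has about $b$ vertices, of which about $s\ge b/d$ are in $F$, and it is well connected to a highly connected subgraph $X$. Given a cycle through $X$, we keep its part outside $A$ and rebuild its part inside. This changes the length by $O(b)$, so we need close to $b$ different outcomes. We obtain them with the sumset technique of \cite{BGS}, as sums of about $s$ \emph{fine} lengths, lying in an interval of length $s$, and about $b/s$ \emph{coarse} lengths, lying $s$ apart. The graph $X$ serves to join all the pieces into one cycle.

For the fine lengths we need paths, with ends in $X$, through many vertices of $F$. We cut them into about $d$ blocks, find about $s/d$ lengths in each, and use Kneser's theorem to see that the sum of these sets is dense. For the coarse lengths we need paths through a large part of $A$. The Hamilton cycle supplies long paths of both kinds, but the paths which connect them to $X$ may cut them into tiny pieces. We therefore choose the connecting paths to use as few new edges as possible. The pieces then form rungs between the connecting paths which can be ordered consistently, as in a sorting network, and a random walk through this network collects a good share of them.

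\section{Setting the stage}

Throughout, $\eps>0$ is a small constant, $\gamma=\eps^2$, and $n$ is large. All graphs have at most $n$ vertices. The constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\eps$, and a tilde hides a power of $\log n$ which may also depend on $\eps$. We write $a\gtrsim b$, or $b\lesssim a$, if $a\ge n^{-C\eps}b$ for an absolute constant $C$. Logarithms are to base $2$, and we ignore rounding where it plays no role. A set of integers is \emph{$L$-separated} if any two of its elements differ by at least $L$.

For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $N[S]=S\cup N(S)$. Disjoint always means vertex-disjoint. A \emph{linkage from $S$ to $Y$} consists of disjoint paths, one starting at each vertex of $S$, each of which meets $Y$ exactly in its last vertex. If one exists, $S$ is \emph{linked to $Y$}. Besides Menger's theorem, we use the following facts.
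\begin{itemize}
\item The sets linked to $Y$ are the independent sets of a matroid \cite{Perfect}. So if $S$ and $S'$ are linked to $Y$, we can add $|S'|-|S|$ vertices of $S'$ to $S$ and keep it linked.
\item A graph of average degree at least $4k$ has a $k$-connected subgraph \cite{Mader}.
\item In a $22k$-connected graph, any $k$ disjoint pairs of vertices can be joined by disjoint paths \cite{BT}.
\item A multigraph of average degree at least $2.1$ has a cycle of length $O(\log n)$ \cite{AHL}.
\end{itemize}
We also need two results which sharpen the bounds of \cite{BGS}.

\begin{thm}\label{thm:chords}
\begin{enumerate}
\item[(i)] \emph{\cite[Theorem 1.3]{CHS}} If $t$ vertices of a path $P$ are incident with chords of $P$, then $P$ and its chords contain paths of at least $1+10^{-12}t$ different lengths between the ends of $P$.
\item[(ii)] \emph{\cite[Theorem 3.1]{LYZ}} If disjoint paths $P,Q$ are joined by $t$ edges with distinct ends on $P$, then $P$, $Q$ and these edges contain paths of $\Omega(t)$ different lengths between any given end of $P$ and any given end of $Q$.
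\end{enumerate}
\end{thm}

The next lemma lets us use paths of length two in place of chords, even when they share their middle vertices.

\begin{lem}\label{lem:star}
Let $P=v_0v_1\dots v_p$ be a path in a graph $G$ and let $Y$ be a set of vertices outside $P$. Suppose that for $t$ indices $i$ there is a positive multiple $r$ of $4$ such that $v_i$ and $v_{i+r}$ have a common neighbour in $Y$. Then $G[V(P)\cup Y]$ contains $v_0$--$v_p$ paths of $\Omega(t/\log^2n)$ different lengths.
\end{lem}

\begin{proof}
For each such $i$ let $r_i$ be the least possible $r$, and let $y_i$ be a corresponding common neighbour. Keep $\Omega(t/\log n)$ indices which are congruent modulo $4$ and satisfy $\lambda\le r_i<2\lambda$ for one value $\lambda$. Split $\{0,\dots,p\}$ into intervals of size $\lambda$ and keep the best of the three ways of taking every third interval. By the pigeonhole principle, $M$ of the kept intervals contain at least $u$ indices each, where $Mu=\Omega(t/\log^2n)$. By the minimality of $r_i$, indices in the same interval have distinct vertices $y_i$.

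Pick one index in each of the first $M-1$ intervals. In the last interval pick the $\lfloor u/2\rfloor$ indices whose vertices $y_i$ occur least often among these $M-1$ picks. Drop the earlier picks which use one of these vertices, so that at least half of them remain.

The paths $v_iy_iv_{i+r_i}$ of the last interval, together with the part of $P$ which they span, are obtained from a path with chords by subdividing every edge once. By Theorem \ref{thm:chords}(i), this part of $P$ can be replaced by paths of $\Omega(u)$ different lengths, all less than $4\lambda$.

Now go through the remaining earlier picks in increasing order, starting with the path $P$. If $y_i$ is not on the current path, replace $v_i\dots v_{i+r_i}$ by $v_iy_iv_{i+r_i}$. If it is, replace everything from $y_i$ to $v_{i+r_i}$ by one edge. Each step shortens the path by at least $r_i-2\ge\lambda/2$. This gives $\Omega(M)$ lengths which are $4\lambda$-separated. Combining them with the choices in the last interval gives $\Omega(Mu)$ different lengths.
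\end{proof}

Our last tool says that a sum of many fairly dense sets is very dense. Applying Kneser's theorem modulo the diameter of a summand is a well-known method, see Lev \cite{Lev} and, for path lengths, \cite{CHS,LYZ}.

\begin{lem}\label{lem:kneser}
Let $A_1,\dots,A_{2h}$ be sets of integers, each with at least $t\ge2$ elements and with diameter at least $\ell$. Let $I=\{0,g,\dots,hg\}$, where $g\ge1$. Then
\[|I+A_1+\dots+A_{2h}|\ge h\cdot\min\{h(t-1)/2,\ \ell/g\}.\]
\end{lem}

\begin{proof}
Order the sets by their diameters $\ell_1\le\dots\le\ell_{2h}$, and fix $j>h$. Modulo $\ell_j$, each of $A_1,\dots,A_h$ has at least $t-1$ elements. Let $K$ be the stabiliser of their sum in $\mathbb Z/\ell_j\mathbb Z$. By Kneser's theorem \cite{Kneser} the sum has at least $h(t-1)-(h-1)|K|$ elements, which is at least $h(t-1)/2$ if $|K|\le (t-1)/2$. Otherwise we use that the sum contains a coset of $K$, while $I$ meets at least $\min\{h,\ell_j/(g|K|)\}$ cosets. In both cases $S=I+A_1+\dots+A_{j-1}$ meets at least $\min\{h(t-1)/2,\ell/g\}$ residue classes modulo $\ell_j$. The set $S+A_j$ contains a translate of $S+\{0,\ell_j\}$, which has more elements than $S$ in each of these classes. Summing the gains over $j>h$ gives the result.
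\end{proof}

\section{Finding many lengths near a given cycle}

The first subsection selects the part of the graph in which cycles will be rebuilt, and constructs the networks used for rebuilding them. The second combines these tools and proves Theorem \ref{thm:main}.

\subsection{Main lemmas}

We start by finding a set with a small boundary, in which no small cut leaves too little attached to a highly connected subgraph.

\begin{lem}\label{lem:region}
Let $G$ be an $n$-vertex graph. Let $F\subseteq G$ have minimum degree at least $d\ge n^{3\gamma}$ and at least $n^{1-\gamma}/d$ vertices. Then there are a set $A\subseteq V(G)$, a $(d/9)$-connected graph $X\subseteq F$ with $V(X)\subseteq A$, and numbers $k,s,b$ with
\[dn^{-2\gamma}\le k=\tO(dn^{-2\gamma}),\qquad |A\cap V(F)|\le s\le b,\qquad |A|\le b=O(sdn^{\gamma}),\]
such that the following hold.
\begin{enumerate}
\item[(a)] $|N(A)|\le k$, and $N(A)$ is linked to $V(X)$ in $G[N[A]]$.
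\item[(b)] For every $Z\subseteq A$ with $|Z|\le 2k\log^8n$, the vertex set $A_Z$ of the component of $G[A]-Z$ containing $X-Z$ satisfies $|A_Z\cap V(F)|\ge n^{-\gamma}s$ and $|A_Z|\ge n^{-\gamma}b$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s(S)=|S\cap V(F)|$ and $k_j=dn^{-2\gamma}\log^{9j}n$. Call $B\subseteq V(G)$ a \emph{$j$-region} if
\[|N(B)|\le k_j,\qquad |B|\le 2^js(B)dn^{\gamma},\qquad 0<s(B)|B|\le n^{2-j\gamma}.\]
The set $V(G)$ is a $0$-region. Take a $j$-region $B$ with $j$ as large as possible, so $j\le2/\gamma$. Let $k=k_j$, $K=k_{j+1}=o(d)$, $s=s(B)$ and $b=|B|$. A \emph{clump} is a $(d/8)$-connected subgraph of $F$ inside $B$. If a clump meets a set $S$ with $|N(S)|\le K$, then it lies in $N[S]$. Call $S\subseteq B$ \emph{small} if $|N(S)|\le K$ and $s(S)\le n^{-\gamma}s$.

Suppose that every clump meets a small set. Choose a family $\mathcal S$ of non-empty small sets meeting all clumps, with the least possible total size. For any two sets we have
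\[|N(S\setminus N[S'])|+|N(S'\setminus N[S])|\le|N(S)|+|N(S')|,\]
because $N(S\setminus N[S'])\subseteq (N(S)\setminus S')\cup(S\cap N(S'))$. So if $S,S'\in\mathcal S$ intersect, we may assume that $S\setminus N[S']$ is small. A clump meeting $S$ has more than $K$ vertices in $S$, so it meets $S\setminus N[S']$ or $S'$. We could thus replace $S$ by $S\setminus N[S']$. Hence the members of $\mathcal S$ are disjoint. Each meets a clump, so there are $O(s/d)$ of them, and their union $W$ has $|N(W)|=o(s)$.

If $s(W)<s/2$, then all but $o(s)$ vertices of $F$ in $B\setminus W$ have at least $d-k$ neighbours in $F$ inside $B\setminus W$. This gives a clump avoiding $W$, which is impossible. So $s(W)\ge s/2$, and some $S\in\mathcal S$ has $s(S)/|S|\ge s/(2b)$. This set is a $(j+1)$-region, a contradiction.

Hence some clump $X_0$ meets no small set. Every $S\subseteq B$ which meets $X_0$ and has $|N(S)|\le K$ satisfies $s(S)>n^{-\gamma}s$. It also satisfies $|S|>n^{-\gamma}b$, as otherwise it is a $(j+1)$-region. Let $A\subseteq B$ be a set meeting $X_0$ with $|N(A)|$ minimum, and let $X=X_0-N(A)$. Then $|N(A)|\le k$, and (b) follows by taking $S=A_Z$. If fewer than $|N(A)|$ vertices separated $N(A)$ from $X$ in $G[N[A]]$, the side of $X$ would be a better choice of $A$. This proves (a).
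\end{proof}

A \emph{network} consists of disjoint oriented paths, called \emph{wires}, and disjoint paths $e_1,\dots,e_r$, called \emph{rungs}. Each rung joins two different wires, has no inner vertex on a wire, and avoids the last vertices of the wires. Moreover, every wire meets its rungs in increasing order. An \emph{arc} is a path in the network between the last vertices of two wires. An \emph{arc system} is a possibly empty family of disjoint arcs, and its length is the total number of edges.

A rung is \emph{good} if neither of its wires has an earlier rung, or if one of them has an earlier rung to a third wire. A rung \emph{captures} the vertices of each of its two wires from the rung up to the next rung on that wire, or up to the last vertex if there is none. A good rung also captures its own inner vertices. The network \emph{captures $W$ with load $L$} if every vertex of $W$ can be assigned to a rung capturing it, with at most $L$ vertices assigned to each rung.

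We now describe a way of producing arc systems. The rungs $e_1,\dots,e_i$ form a multigraph on the set of wires, and we refer to its components. A rung is \emph{joining} if its wires are in different components just before it. Initially all wires are \emph{empty}. We go through the rungs in order and decide whether to \emph{use} each of them. Using a rung switches each of its two wires, from that point on, between empty and \emph{occupied}. A joining rung may always be used, and any other rung may be used only if exactly one of its wires is occupied. We call such a sequence of decisions a \emph{weaving}.

The used rungs and the occupied parts of the wires form an arc system. Indeed, all degrees are $2$ except at last vertices. If there were a cycle, its last rung would be non-joining and would be used with both wires occupied.

In the \emph{random weaving}, every rung which may be used is used with probability $1/2$. By induction on $i$ we have the following property.
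\begin{itemize}
\item[$(*)$] After $e_i$, the set of occupied wires is uniformly distributed among the sets which contain an even number of wires from each component.
\end{itemize}

\begin{lem}\label{lem:weave}
A network which captures $W$ has an arc system containing at least $|W|/4$ vertices of $W$.
\end{lem}

\begin{proof}
By $(*)$, a wire is occupied with probability $1/2$ after each of its rungs. A joining rung is used with probability $1/2$. A good non-joining rung lies in a component with at least three wires, so by $(*)$ it may be used with probability $1/2$, and it is used with probability $1/4$.
\end{proof}

The following lemma provides the coarse lengths.

\begin{lem}\label{lem:coarse}
Let $q,L\ge n^{\gamma/2}$. Suppose that a network with $O(q)$ wires and $\tO(qLn^{\gamma})$ vertices captures a set $W$ of size $\tOm(qL)$ with load $L$. Then the lengths of its arc systems contain an $L$-separated set of size $\gtrsim q$.
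\end{lem}

\begin{proof}
It is enough to obtain separation $\tOm(L)$. A third of $W$ falls under one of three cases.

\smallskip\noindent\emph{Case 1: inner vertices of joining rungs.} There are $O(q)$ joining rungs, so $\tOm(q)$ of them have length $\tOm(L)$. They form a forest on the wires, so half of them form disjoint stars. In each star, pair up the rungs consecutively along the central wire. Each pair gives an arc, through the central wire and two leaves. A leftover last rung gives an arc through its own two wires. We get $\tOm(q)$ disjoint arcs of length $\tOm(L)$, and we add them one at a time.

\smallskip\noindent\emph{Case 2: inner vertices of good non-joining rungs.} Let $f_i$ be the least length of a weaving which agrees with the random weaving on $e_1,\dots,e_i$. Then $f_0\le f_1\le\dots\le f_r$. Let $e_i$ be a good non-joining rung of length $w$ between wires $Q$ and $Q'$. With probability $1/2$, exactly one of $Q,Q'$ is occupied before $e_i$. Condition on this and on the states of all other wires.

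Let $\alpha$ be the least length which remains to be added if $Q$ is the occupied wire after $e_i$, and define $\alpha'$ in the same way for $Q'$. Say $\alpha\le\alpha'$. By $(*)$, with conditional probability $1/4$ the wire $Q$ is occupied before $e_i$ and $e_i$ is used. Then $f_i-f_{i-1}=w+\alpha'-\alpha\ge w$. Hence some outcome has $\sum_i\min\{f_i-f_{i-1},L\}=\Omega(|W|)$, and the numbers $f_i$ contain an $L$-separated set of size $\Omega(|W|/L)$.

\smallskip\noindent\emph{Case 3: vertices on wires.} Put $\rho=n^{2\gamma}$, and take $L'=\tOm(L)$ with $L'\le L$ and $qL'=o(|W|)$. Go backwards along each wire, and select a rung end whenever $2L'$ further vertices of $W$ have been passed. This selects $\tOm(q)$ ends. On each wire they are at distance at least $L'$ from each other and from the last vertex. Call each wire \emph{heavy} or \emph{light} at random. Keep only the rungs which join a selected end on a heavy wire to a light wire and have length at most $\rho L'/2$. For some outcome, $t=\tOm(q)$ rungs remain.

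Classify the wires by their numbers of rungs, rounded down to powers of $2$. Keep one heavy class and one light class with $\tOm(t)$ rungs between them. Call the class with the smaller power \emph{slow}, let $\theta$ be this power, and put $m=t/\theta$. Each class has at most $m$ wires.

Every rung forms an arc together with the final parts of its two wires. If $m\le n^{\eps}$, then two wires are joined by $\gtrsim q$ rungs. The arcs of every $\rho$-th of these rungs have $L'$-separated lengths, and we are done. So let $m>n^{\eps}$.

We first spread the rungs evenly. Independently with probability $1/2$, each slow wire chooses one of its rungs at random as an \emph{exit} and loses its other rungs. Cut each wire of the other class just after each exit, and continue the part before the cut along the exit and then along the slow wire. The parts inherit the label heavy or light. A rung is an exit with probability at least $1/(4\theta)$, so with high probability any $8\theta\log n$ consecutive rungs of a wire include an exit. For some outcome we therefore get a network with at most $2m$ wires and $t'=\tOm(t)$ rungs, in which each wire has $\tO(t'/m)$ rungs. The spacing on heavy wires is preserved. For some $m_0=\tOm(m)$, deleting any $m_0$ wires leaves at least $t'/2$ rungs. Put $\lambda_*=t'/(8m)$.

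\begin{claim}\label{cl:switch}
Let $\rho\le\lambda\le\lambda_*$. After any $m_0$ wires are deleted, there are two arc systems, on $O(\log n)$ wires in total, whose lengths differ by at least $\lambda L'/3$ and at most $\rho\lambda L'$.
\end{claim}

\begin{proof}
On each heavy wire keep every $\lambda$-th rung, counting from the end. This keeps $u\ge t'/(2\lambda)-2m\ge t'/(4\lambda)$ rungs. Remove the part of each wire before its first rung, and identify all last vertices to a vertex $z$. The result is a subdivision of a connected multigraph with $2u+1$ vertices and $3u$ edges. Delete the $u/2$ longest of these edges. In what remains there is a cycle $D$ with $O(\log n)$ edges, whose length in the network is $\tO(qLn^\gamma/u)\le\rho\lambda L'$. It contains a part of a heavy wire of length at least $\lambda L'$.

If $D$ passes through $z$, then it is an arc, and we compare it with the empty system. Assume that it does not. If $D$ meets only two wires, it contains exactly two rungs, and their arcs differ in length by at least $\lambda L'-\rho L'/2$. Otherwise take three wires meeting $D$, and on each of them the last vertex in $D$. Two of these vertices are joined in $D$ by a path with at most a third of its edges. The two ways around $D$ between them, continued along the two wires, are the required arcs.
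\end{proof}

Let $N=n^{\eps/2}$ and $\lambda_j=\rho(6\rho N)^{j-1}$. Let $J\le2/\eps$ be the number of $j\ge1$ with $\lambda_{j+1}\le\lambda_*$. For each $j\le J$ apply Claim \ref{cl:switch} $N$ times with $\lambda=\lambda_j$, each time deleting the wires used. Switching these $N$ pairs one at a time gives a $(\lambda_jL'/3)$-separated set of $N$ lengths, with diameter at most $\lambda_{j+1}L'/6$. All this uses fewer than $m_0/2$ wires.

As long as at most $m_0$ wires are deleted, some heavy wire has at least $\max\{1,\lambda_*\}$ rungs, and the arc of its first rung has length at least $\max\{1,\lambda_*\}L'$. Take $m_0/4$ such arcs and add them one at a time, obtaining one more set of lengths. The separation of each of our sets exceeds the sum of the diameters of the previous ones by at least $L'$. So their sum is $L'$-separated, and its size is
\[\frac{N^Jm_0}{4}\ \ge\ \frac{\lambda_*m_0}{4\rho N(6\rho)^{J+1}}\ \gtrsim\ q.\qedhere\]
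\end{proof}

We turn to finding networks. They will have to avoid the paths which attach the outer part of a given cycle to $X$. The next lemma makes those paths unlikely to need any particular wire.

\begin{lem}\label{lem:flow}
Let $T$ be linked to $Y$ in a graph $\Gamma$. There are sets $T'\subseteq V'\subseteq V(\Gamma)$ such that $T'$ is linked to $Y\cap V'$ in $\Gamma[V']$, and each of $T'$ and $N(V')\cup(Y\setminus V')$ has size at most $100|T|$. Moreover, there is a random linkage from $T$ to $T'\cup(Y\setminus V')$ which avoids $V'\setminus T'$ and uses each vertex of $T'$ with probability $1/100$.
\end{lem}

\begin{proof}
Split each vertex $v$ into $v^-$ and $v^+$. Join $v^-$ to $v^+$ by a directed edge of capacity $1$ and cost $0$, and by another of capacity $99$ and cost $1$. Add directed edges of infinite capacity and cost $0$ from $u^+$ to $v^-$ whenever $uv\in E(\Gamma)$, and from $y^+$ to a sink for all $y\in Y$. Take a minimum cost integral flow which sends $100$ units from $t^-$ to the sink for each $t\in T$. We may assume that it consists of $100|T|$ paths, each stopping at its first vertex in $Y$.

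By duality (see \cite{Schrijver}) there is a potential $\pi$, equal to $0$ at the sink, with two properties. It increases by at least the cost along every edge carrying flow, and by at most the cost along every unsaturated edge. Let $V'=\{v:\pi(v^-)\ge0\}$. Along each flow path $\pi$ is non-decreasing. So once a path enters $V'$, it stays in $V'$ at potential $0$ and uses no edge of cost $1$. The parts of the paths inside $V'$ are therefore disjoint. Let $T'$ be the set of their first vertices.

If $u\in N(V')\cup(Y\setminus V')$, then $\pi(u^-)<0\le\pi(u^+)$. So the edge of cost $0$ at $u$ is saturated, and $u$ lies on a flow path. Each path has at most one such vertex, which gives the size bound. Finally, stop the paths at $T'$ and give each of them weight $1/100$. This is a flow with unit vertex capacities. It is a convex combination of integral ones, and this gives the random linkage.
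\end{proof}

The next two lemmas share the following setting. We have a graph $\Gamma$, a number $q\ge n^{\gamma}$, and a set $T$ of size $o(q)$ linked to a set $Y$. For $i=1,2$ we have $\Theta(q)$ disjoint paths avoiding $Y$, the \emph{strands of type $i$}. Strands of different types may overlap, but the union of all strands consists of disjoint paths. Each strand has eight distinguished vertices, its \emph{markers}, which include its ends. The set of all markers is linked to $Y$. The \emph{middle} of a strand is its part from the fourth marker to the fifth.

Suppose we are given a linkage to $Y$, whose paths we again call wires, in which every marker is the first vertex of a wire. A \emph{fragment} is a subpath of a strand with at least one edge, which has its ends on wires but no edge or inner vertex on a wire. Each vertex is an end of at most two fragments. The ordering in part (ii) below is a form of the ordering of a unique linkage, see Chuzhoy and Tan \cite[Lemma 4.6]{CT}.

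\begin{lem}\label{lem:wires}
After discarding $o(q)$ strands, we can find such a family of $O(q)$ wires and a random linkage $\cL$ from $T$ to $Y$ with the following properties.
\begin{enumerate}
\item[(i)] Each wire is contained in $\cL$ with probability at most $1/100$. Apart from the wires it contains, $\cL$ avoids all wires and strands.
\item[(ii)] Every fragment joins two different wires. The fragments can be ordered so that $e$ precedes $e'$ whenever some wire meets $e$ strictly before $e'$.
\item[(iii)] Let $e$ be a fragment in the middle of a strand, and let $P_e$ be the set of vertices strictly before $e$ on its two wires. Either no fragment meets $P_e$, or some fragment, the \emph{connector} of $e$, joins $P_e$ to a third wire.
\item[(iv)] For every $D\subseteq V(\Gamma)$, only $O(q|D|)$ edges of $\Gamma[D]$ join a vertex on a strand to a vertex which is on a wire or on $\cL$ but on no strand.
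\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:flow} and fix a linkage from the markers to $Y$. Discard every strand such that it, or the path of one of its markers, meets $N(V')\cup(Y\setminus V')$. The remaining strands and their paths lie in $V'$. After discarding $O(|T|)$ further strands, the union of $T'$ and the markers is linked to $Y\cap V'$ in $\Gamma[V']$. Call an edge \emph{costly} if it is on no remaining strand, and note that every cycle has a costly edge. Let the wires form such a linkage with the fewest costly edges. Continuing the random linkage of Lemma \ref{lem:flow} along the wires gives (i).

A fragment with both ends on one wire could replace the part of the wire between them and save a costly edge. If the order in (ii) does not exist, there is a cyclic sequence of fragments $e_1,\dots,e_r$ and wires $Q_1,\dots,Q_r$ such that $Q_i$ meets $e_i$ strictly before $e_{i+1}$. In a shortest such sequence the wires are distinct. For each $i$, follow $Q_i$ up to $e_i$, cross $e_i$, and continue along $Q_{i-1}$. This gives a new linkage with no new costly edge. The abandoned parts of the wires form a cycle with $e_1,\dots,e_r$, so we have saved a costly edge, a contradiction.

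For (iii), suppose that a fragment meets $P_e$. Delete $V(e)$ from the union of the strands, and take a component meeting $P_e$. It contains at least three markers, while $P_e$ contains at most two. So among its vertices on wires there are consecutive ones $z\in P_e$ and $z'\notin P_e$. They are not joined by an edge of a wire, because the wires leave $P_e$ only through the ends of $e$. Hence they are the ends of a fragment. This fragment precedes $e$, so $z'$ cannot lie after $e$ on one of the wires of $e$. It thus lies on a third wire.

For (iv), call a vertex \emph{outer} if it is on no strand, and let $v$ be on a strand. Then $v$ has $O(|T|)$ neighbours outside $V'$. If $v$ is on no wire, it has at most three outer neighbours on each wire, since otherwise a shortcut through $v$ saves a costly edge. Similarly, if $v$ is on a wire, it has at most two outer neighbours on that wire.

Finally, take two wires $Q,Q'$. Number the vertices of $D$ along $Q$, and the outer vertices of $D$ along $Q'$. If $(i,j)$ and $(i',j')$ are edges between them with $i<i'$ and $j\ge j'+3$, then exchanging the final parts of $Q,Q'$ through these edges saves a costly edge. So each value of $i+j$ occurs at most three times, and there are at most $3|D\cap V(Q\cup Q')|$ such edges. Summing over all pairs of wires gives (iv).
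\end{proof}

Parts (ii) and (iii) quickly give one network. We need two disjoint ones, and the difficulty is that both may depend on the same few wires. We will cut such wires in two and give the parts separate connections to $Y$.

\begin{lem}\label{lem:two}
For $i=1,2$, let $W_i$ be a set of $\Omega(qL_i)$ vertices in the middles of the strands of type $i$, with at most $L_i$ on each strand. Then $\Gamma$ contains a linkage $\cL$ from $T$ to $Y$ and networks $\cN_1,\cN_2$, all three disjoint, such that the following hold.
\begin{enumerate}
\item[(a)] $\cN_i$ has $O(q)$ wires and meets $Y$ exactly in their last vertices. It captures a subset of $W_i$ of size $\Omega(|W_i|/\log^3n)$ with load $L_i$.
\item[(b)] For every $D\supseteq W_1$, the captured subset of $W_1$ sends $O(q|D|)$ edges to the vertices of $D$ which lie in $\cL\cup\cN_1\cup\cN_2$ but on no strand.
\end{enumerate}
\end{lem}

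\begin{proof}
Apply Lemma \ref{lem:wires}, and remove from $W_i$ the vertices of discarded strands of type $i$. Both networks will lie in the union $H$ of the wires and strands, so (b) will follow from (iv).

\smallskip\noindent\emph{Supports.} Let $v\in W_i$. If $v$ is an inner vertex of a fragment, let $e(v)$ be this fragment. Otherwise go backwards from $v$ along its wire as long as the edges lie on strands. We cannot pass a marker, so we stop at an end of a fragment $e(v)$ in the strand of $v$. Each fragment equals $e(v)$ for at most $L_i$ vertices $v\in W_i$. The \emph{support} of $v$ consists of $e(v)$, of its connector if it has one and $v$ is an inner vertex of $e(v)$, and of the at most three wires which these fragments join.

Choose a maximal set $\cF_i$ of wires which is contained in the supports of at least a $(\log n)^{-|\cF_i|}$ fraction of $W_i$, and keep only these vertices. Losing a constant factor, assume that $e(v)$ meets the same members of $\cF_i$ for all $v\in W_i$. If it meets some, remove the other members from $\cF_i$, remove connectors and third wires from all supports, and call $e(v)$ the \emph{anchor} of $v$. If it meets none and $\cF_i\ne\emptyset$, call the connector the anchor.

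Now $|\cF_i|\le2$, and every wire of $\cF_i$ meets every anchor of $W_i$. By maximality, each wire outside $\cF_i$ is in the supports of only $o(|W_i|)$ vertices of $W_i$. Each fragment is the anchor of $o(|W_i|)$ vertices, because $L_i=o(|W_i|)$ and a connector which is an anchor has an end outside $\cF_i$.

\smallskip\noindent\emph{Cutting the wires of $\cF_1\cup\cF_2$.} A \emph{window} is a set of consecutive fragments in the order (ii). Its \emph{span} on a wire is the part of the wire from the first to the last end of one of these fragments. For each $i$ with $\cF_i\neq\emptyset$, choose three consecutive windows, each containing the anchors of at least $|W_i|/10$ vertices of $W_i$. By comparing the medians of the anchors of $W_1$ and $W_2$, we can make all these windows disjoint.

The spans of the second of the three windows on the wires of $\cF_i$ are the \emph{trunks of colour $i$}, and their ends are \emph{ports}. There are at most eight ports. The \emph{tail} of a port runs from the port, away from its trunk, through the span of the neighbouring window, omitting the far end of that span. The tails are disjoint.

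\begin{claim}\label{cl:ports}
The set of ports is linked to $Y$ in the graph obtained from $H$ by deleting the inner vertices of the trunks.
\end{claim}

\begin{proof}
Otherwise some set $Z$, smaller than the set of ports, separates them from $Y$. Some tail avoids $Z$. Let it belong to colour $i$ and to the window $J$. Call a wire \emph{blocked} if it is in $\cF_1\cup\cF_2$ or meets $Z$. There are $O(1)$ blocked wires, and it suffices to get from the tail to an unblocked wire while avoiding $Z$ and the inner vertices of the trunks. If the anchors of $W_i$ are connectors, then one of the anchors in $J$ does this, since only $o(|W_i|)$ vertices have an unsuitable one.

Otherwise each anchor lies in the strand of its vertex, so the anchors in $J$ lie in $\tOm(q)$ different strands of type $i$. Choose one of these strands which contains no vertex of $Z$, no first vertex of a blocked wire, and no end of a span of $J$ on a blocked wire. Its markers are on unblocked wires. Follow it from the end of the anchor on the tail until it first meets an unblocked wire. By (ii), every fragment ending at an inner vertex of a span of $J$ belongs to $J$. Hence all the vertices of blocked wires which we pass are inner vertices of spans of $J$, and these are not on trunks.
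\end{proof}

Among the linkages in Claim \ref{cl:ports}, choose one with the fewest edges not belonging to wires outside $\cF_1\cup\cF_2$, and call its paths \emph{legs}. We use a rerouting argument going back to Pym \cite{Pym}. If the legs meet a wire $Q\notin\cF_1\cup\cF_2$, then the leg which meets $Q$ last could follow $Q$ from there, so by minimality it ends on $Q$. Thus at most $12$ wires are in $\cF_1\cup\cF_2$ or meet a leg. Call them \emph{special}. If $\cF_i\neq\emptyset$, keep only the vertices of $W_i$ anchored in the second window. Also discard the $o(|W_i|)$ vertices whose support has a special wire outside $\cF_i$, or whose anchor meets a port or the second vertex of a trunk.

\smallskip\noindent\emph{Colouring.} By (i) and Markov's inequality, with probability at least $1-0.12-2\cdot0.06$ the linkage $\cL$ contains no special wire and avoids the supports of half of each $W_i$. Fix such an $\cL$ and keep these halves. Give each remaining non-special wire colour $1$ or $2$ at random. For $v\in W_i$, all the wires of its support outside $\cF_i$ get colour $i$ with probability at least $1/8$. Each of these wires affects $o(|W_i|)$ vertices. So by Chebyshev's inequality there is a colouring in which this happens for a tenth of $W_i$, for both $i$ at once.

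The wires of $\cN_i$ are those of colour $i$, and two more for each trunk of colour $i$. One is the leg from the first vertex of the trunk. The other is the rest of the trunk followed by the leg from its last vertex. The first edge of the trunk becomes a rung between them, and such rungs come first in the order.

To get the other rungs, mark each fragment in a surviving support with probability $1/2$, and take the marked fragments which share no end with another marked one. The fragments of a support are disjoint, so they all become rungs with probability at least $2^{-6}$. In that case $e(v)$ captures $v$. This is clear if $v$ is on a wire. Otherwise $e(v)$ is good, because of the first rung of the trunk if $e(v)$ meets a trunk, and because of (iii) if it does not.
\end{proof}

\subsection{Putting the pieces together}

A \emph{pattern} is an arithmetic progression with $\lceil\log^2n\rceil$ terms and difference at most $2\log n$. Let $U(G)$ be the union of all patterns contained in $\cC(G)$. The following lemma is the heart of the proof.

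\begin{lem}\label{lem:main}
Let $G$ be an $n$-vertex Hamiltonian graph. Let $F\subseteq G$ have minimum degree at least $d\ge n^{3\gamma}$ and at least $n^{1-\gamma}/d$ vertices. Then there are $x\in V(F)$ and $R\ge1$ such that, for every cycle $C$ through $x$, the set $U(G)$ has $\gtrsim R$ elements within distance $R$ of the length of $C$.
\end{lem}

\begin{proof}
Take $A,X,k,s,b$ from Lemma \ref{lem:region}. Let $x$ be any vertex of $X$, let $R=2b$, and let $C$ be a cycle through $x$. Call the components of $C-A$ with at least one edge the \emph{outer paths}, and let $T\subseteq N(A)$ be the set of their ends. The cycles we construct will consist of the outer paths and of edges meeting $A$. Their lengths are thus within $2b$ of the length of $C$.

Call $W\subseteq A$ \emph{spread} if $|W\cap A_Z|\ge|W|/2$ whenever $|Z|\le k\log^3n$.

\begin{claim}\label{cl:networks}
Let $k\log n\le q\le k\log^3n$. Let $W_1\subseteq V(F)$ and $W_2$ be spread sets of sizes $\tOm(n^{-\gamma}s)$ and $\tOm(n^{-\gamma}b)$, covered by a family $\mathcal P$ of $o(q)$ disjoint paths in $G[A]$. Put $L_i=|W_i|/q$. Then there is an $\Omega(d)$-connected $X'\subseteq X$, and there are disjoint $\cL,\cN_1,\cN_2$ in $\Gamma=G[A\cup T]$ as in Lemma \ref{lem:two}(a), with $Y=V(X')$.

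Suppose also that each vertex of $W_1$ has at most two neighbours on its own path of $\mathcal P$. Then we may require that each vertex in the captured subset of $W_1$ has $d/10$ \emph{free} neighbours, meaning neighbours in $A\cap V(F)$ outside $X'\cup\cL\cup\cN_1\cup\cN_2$.
\end{claim}

\begin{proof}
Note that $L_i\ge n^{\gamma/2}$, since $b\ge s\ge d/9$. List $W_i$ along the paths of $\mathcal P$, and let $M_i$ consist of every $L_i$-th vertex. Let $Z$ be a smallest set separating $M_i$ from $X$ in $G[A]$. Deleting $Z$ splits $\mathcal P$ into at most $|Z|+o(q)$ paths, and those inside $A_Z$ have fewer than $L_i$ vertices of $W_i$ each. As $W_i$ is spread, $|Z|\ge q/3$. So $q/3$ vertices of $M_i$ are linked to $V(X)$. By the matroid property, $q/6$ vertices of $M_1$ and $q/6$ vertices of $M_2$ are linked to it simultaneously. Group the chosen vertices of each $M_i$ into consecutive eights along the paths. This gives $\Theta(q)$ strands of type $i$. In the middle of each, designate $L_i$ vertices of $W_i$.

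Keep each strand independently with probability $1/100$. With high probability we keep at least half the expected number of each type. Every vertex is on at most two strands. So by Markov's inequality, with probability at least $0.92$, half the edges of $X$ avoid the kept strands.

Under the additional assumption, consider a designated $v\in W_1$ and $d-2$ of its neighbours in $F$ off its path. Given that its strand is kept, half of them lie on kept strands with probability at most $0.04$. So with probability at least $0.8$, this happens for at most half of the designated vertices on kept strands of type $1$. Fix an outcome with all these properties, and drop these vertices.

The part of $X$ outside the kept strands has a subgraph of minimum degree $\Omega(d)$. Take a random half of its vertices. By Chernoff's bound this half induces a graph of minimum degree $\Omega(d)$, and we choose $X'$ inside it. Under the additional assumption we may also require that every remaining designated $v\in W_1$ has $d/7$ neighbours in $F$ outside this half and outside the kept strands. Since $X$ is $(d/9)$-connected, both $T$ and the set of markers are linked to $V(X')$.

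Now apply Lemma \ref{lem:two}. For the last assertion use its part (b) with $D=A\cap V(F)$. The $O(qs)$ edges counted there are $o(d)$ per captured vertex on average, and at most $k$ neighbours of a vertex are outside $A$. So we only have to drop a small fraction of the captured vertices.
\end{proof}

We next find sets to which the claim applies. Let $W^0$ be $A\cap V(F)$ or $A$, and start with $Z=\emptyset$. As long as adding at most $k\log^3n$ vertices to $Z$ can shrink $W^0\cap A_Z$ by more than a $\log^{-4}n$ fraction, do so. This stops within $\log^5n$ steps. The two choices of $W^0$ give two final sets $W^0\cap A_Z$, which we call $W_1$ and $W_2$. By Lemma \ref{lem:region}(b), $|W_1|\ge n^{-\gamma}s$ and $|W_2|\ge n^{-\gamma}b$. By the stopping rule, every subset of $W_i$ of size $\Omega(|W_i|/\log^3n)$ is spread.

\smallskip\noindent\emph{Blocks.} The Hamilton cycle provides at most $k$ disjoint paths covering $A$. Apply Claim \ref{cl:networks} with $q=k\log n$. By Lemma \ref{lem:weave}, $\cN_1$ has a system of $O(q)$ arcs through $w=\Omega(|W_1|/\log^3n)$ captured vertices of $W_1$. Call these vertices \emph{marked}. The arcs contain $q\log n$ disjoint subpaths, called \emph{blocks}, with $\sigma=w/(2q\log n)\ge n^{\gamma/2}$ marked vertices each. We want the following property.
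\begin{itemize}
\item[$(**)$] Half of the blocks can be replaced, independently of each other, by paths of $\tOm(\sigma)$ different lengths with the same ends, using only their own vertices and free vertices.
\end{itemize}
Suppose that in half of the blocks, half of the marked vertices are incident with a chord of the block. Then $(**)$ holds by Theorem \ref{thm:chords}(i).

Otherwise let $W_1'$ be the set of marked vertices in blocks which are incident with no chord of their block. Take an arc system of $\cN_2$ from Lemma \ref{lem:weave}, and let $W_2'$ be the part of $W_2$ on it. Both sets are spread, and they are covered by the blocks and these arcs, which form $O(k\log^2n)$ disjoint paths. Apply Claim \ref{cl:networks} afresh to $W_1',W_2'$, now with $q=k\log^3n$. Replace $X',\cL,\cN_1,\cN_2$, the arcs, the blocks and $\sigma$ by the new ones. This time every marked vertex has $d/10$ free neighbours.

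Call a free neighbour of a marked vertex $v$ \emph{useful} for $v$ if it is also adjacent to a later vertex of the block of $v$, at a distance divisible by $4$. In each block, a free vertex fails to be useful for at most four of its marked neighbours. There are at most $s=o(\sigma d)$ free vertices. So in each block half of the marked vertices have $d/20$ useful neighbours. Assign each free vertex to a random block. As $d/(q\log n)\ge n^{\gamma}$, with high probability each of these marked vertices has a useful neighbour assigned to its own block. Now $(**)$ follows from Lemma \ref{lem:star}.

\smallskip\noindent\emph{Fine lengths.} At least half of the blocks in $(**)$ have length $O(b/q)$, and their replacements are at most twice as long. By the pigeonhole principle, for some $h=\tOm(q)$ and $\ell=O(b/q)$, there are $2h$ of them whose sets of lengths $A_1,\dots,A_{2h}$ have diameters in $[\ell,2\ell]$.

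The linkage and the networks contain $O(q)$ vertices of $X'$. Avoiding these, greedily choose $2h\log n$ disjoint cycles of length at most $2\log n$ in $X'$. This is possible as they have $o(d)$ vertices in total. Keep $h$ of them with the same length $g+2$. Between two adjacent vertices, each provides a path of length $1$ and a path of length $g+1$. Put
\[S=\{0,g,\dots,hg\}+A_1+\dots+A_{2h}.\]
We have $\ell\lesssim s\lesssim h\sigma\lesssim h\ell$. So $|S|\gtrsim h\ell$ by Lemma \ref{lem:kneser}, while $S$ has diameter $\tO(h\ell)$. Therefore some interval of length $s$ contains $\gtrsim s$ elements of $S$.

\smallskip\noindent\emph{Closing the cycles.} By Lemma \ref{lem:coarse}, $\cN_2$ has $\gtrsim q$ arc systems with $L_2$-separated lengths. Since $q\gtrsim b/s$ and $qL_2\gtrsim b$, there are $\gtrsim b/s$ among them with $3s$-separated lengths.

Fix one of these systems. Take its arcs, the arcs carrying the blocks, the outer paths extended by $\cL$, and one edge from each of the $h$ short cycles. These are $o(d)$ disjoint paths with ends in $X'$. Delete from $X'$ the other vertices of the short cycles. What remains is $\Omega(d)$-connected, so in it we can join our paths into a single cycle, using at most $s$ edges.

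Keep these connections fixed and vary the blocks and the short cycles. This gives a translate of $S$ inside $\cC(G)$. It lies in $U(G)$, because $S$ is a union of progressions with $h+1$ terms and difference $g$. For different arc systems, the translates of our interval of length $s$ are disjoint. In total we get $\gtrsim s\cdot b/s=b$ elements of $U(G)$, as required.
\end{proof}

We can now count the cycle sets.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C_0$ be an absolute constant such that the bound in Lemma \ref{lem:main} is at least $n^{-C_0\eps}R$. We show that there are at most $2^{n-n^{1-(C_0+2)\eps}}$ cycle sets, which suffices as $\eps$ is arbitrarily small. Let $G$ have the Hamilton cycle $H=(1,2,\dots,n)$.

\smallskip\noindent\emph{Case 1: $|U(G)|\ge n^{1-(C_0+1)\eps}$.} Every element of $U(G)$ is within $O(\log^3n)$ of a member of a maximal family of disjoint patterns in $\cC(G)$. So $\cC(G)$ contains $u=n^{1-(C_0+1)\eps}/\log^4n$ disjoint patterns. At most $n^{2u}2^{n-u\log^2n}\le2^{n-u}$ sets have this property.

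\smallskip\noindent\emph{Case 2: at least $t=n^{1-4\gamma}$ vertices are incident with chords of $H$.} We first find sets $S_1,S_2\subseteq[-n,n]$ of size $\Omega(t)$ with $S_1+S_2\subseteq\cC(G)$. Split $H$ into disjoint paths $P$ and $Q$, each with $t/2$ of these vertices. If each of $P,Q$ has $t/4$ vertices incident with its own chords, apply Theorem \ref{thm:chords}(i) to both. Otherwise we may assume that $m=t/4$ chords with distinct ends on $P$ go to $Q$. If $m/10$ of them meet in one vertex, use the cycles formed by a subpath of $P$, a chord from the first half of these, and a chord from the second half.

In the remaining case, delete an edge from each of $P$ and $Q$ so that all four parts meet at least $2m/5$ of the chords. The parts of $P$ can be matched to the parts of $Q$ so that each pair is joined by $m/5$ chords. Apply Theorem \ref{thm:chords}(ii) to both pairs, with the ends at the deleted edges, and use these two edges to close the cycles.

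Take $S_1'\subseteq S_1$ within $\sqrt n$ consecutive integers and a $\sqrt n$-separated $S_2'\subseteq S_2$, both of size $\Omega(t/\sqrt n)$. This pair serves as a fingerprint in the sense of \cite{Nenadov}. There are $2^{O(\sqrt n\log n)}$ choices for it, and it determines $|S_1'||S_2'|=\Omega(n^{1-8\gamma})$ elements of $\cC(G)$. So this case gives at most $2^{n-\Omega(n^{1-8\gamma})}$ sets.

\smallskip\noindent\emph{Case 3: neither of the above holds.} Call an integer \emph{crowded} if, for some $R\ge1$, at least $n^{-C_0\eps}R$ elements of $U(G)$ are within distance $R$ of it. Choose disjoint intervals greedily among those witnessing this, longest first. Their triples cover all crowded integers, so there are $O(n^{C_0\eps}|U(G)|)=O(n^{1-\eps})$ of these.

Let $G'$ be the union of $H$ and all cycles of $G$ whose lengths are not crowded. Suppose that $G'$ has more than $n^{1-\gamma/2}$ chords. Let $F_d$ be the largest graph of minimum degree at least $d$ formed by these chords. Removing vertices of minimum degree one by one shows that the number of chords is at most $\sum_d 2d|V(F_d)|$, where $d$ runs over the powers of $2$. So $d|V(F_d)|\ge n^{1-\gamma}$ for some $d$, and $d\ge n^{3\gamma}$ since we are not in Case 2. By Lemma \ref{lem:main}, all cycles of $G$ through some $x\in V(F_d)$ have crowded lengths. But $x$ is on a chord of $G'$, a contradiction.

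Hence $\cC(G)$ is determined by at most $n^{1-\gamma/2}$ chords and a list of $O(n^{1-\eps})$ further lengths. This gives only $2^{o(n)}$ sets. Adding up the three cases completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that the answer to Problem \ref{prob} for Hamiltonian graphs is $\alpha=1$. The proof also describes the cycle sets. Apart from $2^{o(n)}$ exceptions, each of them contains either $n^{1-o(1)}$ disjoint progressions with $\log^2n$ terms, or a sumset of size $n^{1-o(1)}$ of two sets of size $O(\sqrt n)$.

For arbitrary graphs one may assume that all but $n^{1-\eps}$ vertices lie on a cycle, since otherwise the largest lengths are missing. This is not enough for our argument, because the graph $F$ could lie among the remaining vertices. We used the Hamilton cycle to cover the vertices of $F$ by few paths, and in general no path needs to contain many of them. We expect that the theorem holds without this assumption, and with a linear saving.

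\begin{conj}
There is $c>0$ such that the $n$-vertex graphs have at most $2^{(1-c)n}$ different cycle sets.
\end{conj}

This remains open even for Hamiltonian graphs. A proof would have to deal with graphs having between $n/\log n$ and $cn$ chords. These are too numerous to be counted directly, and they need not have a subgraph of large minimum degree.

\end{document}
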